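\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist{itemsep=1pt,topsep=3pt}
\newcommand{\para}[1]{\par\smallskip\noindent\textbf{#1}\enspace\ignorespaces}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Nash-Williams' orientation theorem when vertices can fail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Edge-connectivity $2k$ guarantees a $k$-arc-connected orientation, by a theorem of Nash-Williams. Jackson and Thomassen
conjectured in 1989 that the same holds for vertex-connectivity. The best published sufficient connectivity is quadratic
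in $k$. We prove two theorems with the conjectured factor~$2$.

First, we prove the exact analogue for element-connectivity, where the edges and an arbitrary prescribed set of vertices
may fail: every $2k$-element-connected multigraph has a smooth $k$-element-connected orientation. This answers a
question of Kir\'aly and Lau and extends Nash-Williams' theorem to hypergraphs.

Second, we prove the conjecture of Jackson and Thomassen up to an additive constant for graphs of small codegree. There
are absolute constants $c>0$ and $C$ such that every $(2k+C)$-connected graph in which no two vertices have more than
$ck$ common neighbours has a $k$-connected orientation. Connectivity $2k+C_H$ suffices for graphs that exclude a fixed
bipartite subgraph $H$, and $2k+o(k)$ suffices whenever any $6k$ vertices span $o(k^2)$ edges. No assumption is made on
the order or the maximum degree.
\end{abstract}

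\maketitle

\section{Introduction}

\subsection{Orientations and edge-connectivity}

Robbins \cite{Rob39} showed that every $2$-edge-connected graph can be oriented so as to be strongly connected.
Nash-Williams \cite{NW60} proved that every $2k$-edge-connected multigraph has a $k$-arc-connected orientation, and that
this orientation can be taken to be \emph{smooth}: the in-degree and the out-degree of each vertex differ by at most
one. The factor $2$ cannot be improved, because each cut has to supply $k$ arcs in either direction. Assem, Mahmoud and
Miraftab \cite{AMM26} recently showed that edge-connectivity $2k$ suffices in infinite graphs too. So when only edges
can fail, the cost of orienting a graph is known at every cardinality. When vertices can fail as well, it is unknown
even for finite graphs, which are the subject of this paper.

\subsection{The vertex problem}

A digraph is \emph{$k$-connected} if it has more than $k$ vertices and stays strongly connected when fewer than $k$
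vertices are deleted. Thomassen \cite[Conj.~10]{Th89} conjectured that there is a least integer $f(k)$ such that every
$f(k)$-connected graph has a $k$-connected orientation. With Jackson he conjectured that
\[f(k)=2k\]
\cite[Conj.~11]{Th89}. The first conjecture is now a theorem \cite{GJKV25}, and $f(k)\le(8+o(1))k^2$ \cite{BBY26}. The
second is open for every $k\ge3$.

Between the edge problem and the vertex problem lies element-connectivity. A \emph{network} is a multigraph $G$ with a
set $T\subseteq V(G)$ of \emph{terminals}. Its \emph{elements} are the edges and the non-terminal vertices. For distinct
terminals $x,y$ let $\kappa_G(x,y)$ be the maximum number of $x$--$y$ paths no two of which share an element. For an
orientation $D$, define $\kappa_D(x,y)$ in the same way with directed paths from $x$ to $y$. The network, or its
orientation, is \emph{$k$-element-connected} if all these numbers are at least $k$. For $T=V(G)$ this is
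edge-connectivity. Kir\'aly and Lau \cite{KL08} asked, as a step towards the vertex problem, whether every
$2k$-element-connected network has a $k$-element-connected orientation.

\subsection{What changes when vertices can fail}

For edge-connectivity the only difficulty is parity, since an Eulerian orientation halves every cut. For
vertex-connectivity even the Eulerian case is open, because a small separator can carry a large circulation. For example,
let $q$ be odd and split $K_{3q}$ into sets $A,S,B$ of size $q$. Put a regular tournament on each, and direct all other
edges from $A$ to $S$, from $S$ to $B$ and from $B$ to $A$. This orientation of a $(3q-1)$-connected graph is Eulerian,
but deleting the $q$ vertices of $S$ leaves no path from $A$ to $B$. Moreover, no good characterization can be expected:
for $k\ge3$ it is NP-complete to decide whether a graph has a $k$-connected orientation \cite{DdG20}.

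\subsection{Results}

Our first theorem answers the question of Kir\'aly and Lau.

\begin{mainthm}[element-connectivity]\label{thm:element}
Every $2k$-element-connected network has a smooth $k$-element-connected orientation.
\end{mainthm}

We prove this with individual requirements at the terminals (Theorem~\ref{thm:req}). It follows that one orientation can
retain half of every local connectivity to a given root, in both directions, and that Nash-Williams' theorem holds for
hypergraphs (Corollaries~\ref{cor:root} and~\ref{cor:hyper}). The main application is to the vertex problem.

\begin{mainthm}[small codegrees]\label{thm:codeg}
For every $t\ge2$ there are $c>0$ and $C$ with the following property. Let $k\ge1$, and let $G$ be a $(2k+C)$-connected
graph in which any $t$ vertices have at most $\max\{t,ck\}$ common neighbours. Then $G$ has a $k$-connected orientation.
\end{mainthm}

Thus the conjecture $f(k)=2k$ holds up to an additive constant for graphs of girth at least five, and more generally for
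the graphs that exclude any fixed bipartite subgraph. Connectivity $2k-1$ is insufficient even at large girth
(Example~\ref{ex:sharp}).

Theorem~\ref{thm:codeg} is a special case of a quantitative statement. Throughout the paper put $\theta:=1/1000$. Call a
graph \emph{$(k,m)$-sparse} if, for every set $X$ of at most $5k$ vertices, at most $m$ vertices of the graph have
$\theta k$ or more neighbours in $X$.

\begin{mainthm}[locally sparse graphs]\label{thm:sparse}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is $k_0$ such that for all integers $k\ge k_0$ and $1\le m\le\theta k$, every $(2k+2000m)$-connected
$(k,m)$-sparse graph has a $k$-connected orientation.
\item For every $\varepsilon>0$ there is $\eta>0$ such that the following holds for all large $k$. If $G$ is
$(2+\varepsilon)k$-connected and no set of at most $6k$ vertices spans more than $\eta k^2$ edges, then $G$ has a
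$k$-connected orientation.
\end{enumerate}
\end{mainthm}

We do not prove $f(k)=2k$. Our vertex theorems have an additive error, and they exclude graphs that contain a dense
subgraph on $\Theta(k)$ vertices. Remark~\ref{rem:open} explains where each restriction arises.

\subsection{Previous work}

\para{Small $k$ and special graphs.} Robbins' theorem gives $f(1)=2$. Jord\'an \cite{Jo05} proved $f(2)\le18$ using
rigidity, and Thomassen \cite{Th15} characterized the graphs with a $2$-connected orientation, obtaining $f(2)=4$.
Frank's proposed characterization for general $k$ was disproved by Durand de Gevigney \cite{DdG20}. Analogues of
Nash-Williams' theorem have been obtained for specific families, among them incidence graphs of projective planes
\cite{CZ12} and hypercubes \cite{LCC18}.

\para{Element-connectivity.} Hind and Oellermann \cite{HO96} showed that an edge between two non-terminals can be
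deleted or contracted without lowering the element-connectivity. Chekuri and Korula \cite{CK14} extended this to all
local connectivities at once. Kir\'aly and Lau \cite{KL08} proved the one-way version of Theorem~\ref{thm:element}, in
which $k$ paths are required only from a fixed root to each terminal, and its counterpart for hypergraphs. Splitting-off
in hypergraphs was developed, and applied to rooted orientations, in \cite{BCKK23}. The step in which we replace a
terminal by a gadget of non-terminals and then reduce is close to the approach to splitting-off in \cite{CCK25}.

\para{General $k$.} Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi \cite{GJKV25} proved $f(k)\le320k^2$, and Bai,
Bang-Jensen and Yan \cite{BBY26} lowered the coefficient to $8+o(1)$. Both proofs pack spanning subgraphs that are rigid
in dimension $\Theta(k)$, and forcing such subgraphs requires connectivity of order $k^2$. As far as we know, no bound
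of the form $2k+o(k)$ was available even for graphs of large girth.

\subsection{The idea of the proof}

\para{Eliminating terminals.} In an edge-minimal network the non-terminals induce a forest, and the edges at a terminal
$a$ enter different trees. In any smooth orientation, the arcs leaving $a$ therefore continue along element-disjoint
paths to other terminals, and the same holds for the entering arcs. So $a$ needs nothing beyond smoothness. We replace
it by a clique of non-terminals and use induction. Deleted edges are kept as auxiliary edges of an Eulerian graph, which
lets smoothness survive the induction.

\para{Anchors.} In the vertex problem every vertex can fail, so there are no terminals. We create them. An
\emph{anchor} is an oriented subgraph from which the deletion of $k$ vertices can cut off only very few others. We take
a maximal family of disjoint anchors, represent each by a new terminal, and orient all other edges by
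Theorem~\ref{thm:element}. This division of labour resembles the use of cores and gadget vertices in \cite{AMM26}. A
small separator cannot have anchors on both sides. A side without an anchor has large average degree, by smoothness, and
so contains a further anchor, contrary to maximality.

\para{Finding anchors.} The last step needs an anchor in every sparse graph of average degree $k$. This is half of the
average degree that a $k$-connected orientation requires. There are three cases. If the number of vertices is polynomial
in $k$, we orient part of an expanding subgraph at random. If only the degrees are polynomial, we combine an Eulerian
orientation with a nowhere-zero flow. If many edges meet a small set of vertices of very large degree, we read the
orientation from the signs of a solution of a linear system.

\subsection{Organization}
Section~\ref{sec:prelim} collects notation and the results we quote. Section~\ref{sec:plan} defines anchors and derives
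Theorem~\ref{thm:sparse}(i) from two ingredients. These are proved, independently of each other, in
Sections~\ref{sec:elim} and~\ref{sec:anchors}. Section~\ref{sec:codeg} deduces Theorems~\ref{thm:codeg}
and~\ref{thm:sparse}(ii), and Section~\ref{sec:remarks} contains examples and remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

Everything is finite. \emph{Graphs} are simple; \emph{multigraphs} may have parallel edges but no loops. We write $d(v)$
for the degree, $d^+(v)$ and $d^-(v)$ for the out-degree and in-degree, $e(X)$ for the number of edges spanned by $X$,
and $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$. A multigraph is \emph{even} if all its degrees
are even. It then has an \emph{Eulerian} orientation, one with $d^+=d^-$ everywhere. Logarithms are to base~$2$.

The parts of a partition may be empty. A partition $(A,S,B)$ of the vertex set of a digraph is \emph{one-way} if there is
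no arc from $A$ to $B$. A digraph on more than $k$ vertices is $k$-connected if and only if it has no one-way partition
with $A,B\ne\emptyset$ and $|S|<k$. Reversing all arcs exchanges the roles of $A$ and $B$; this is what we mean by
symmetry below.

Subgraphs of $(k,m)$-sparse graphs are $(k,m)$-sparse. In a $(k,m)$-sparse graph with $m\le\theta k$,
\begin{equation}\label{eq:small}
e(X)\le\theta k|X|\qquad\text{whenever }|X|\le5k,
\end{equation}
because the degrees in the subgraph induced by $X$ sum to at most $\theta k|X|+m|X|$.

\subsection{Menger's theorem and the reduction lemma}

Let $(G,T)$ be a network, $D$ an orientation and $x,y$ distinct terminals. By Menger's theorem, $\kappa_G(x,y)$ is the
least number of elements whose deletion separates $x$ from $y$, and
\begin{equation}\label{eq:menger}
\kappa_D(x,y)=\min\big(|S|+\text{number of arcs from $A$ to $B$}\big),
\end{equation}
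where the minimum is over the partitions $(A,S,B)$ with $x\in A$, $y\in B$ and $S\cap T=\emptyset$. The cut formulation
also gives $\kappa_G(x,y)\ge\min\{\kappa_G(x,z),\kappa_G(z,y)\}$ for any third terminal~$z$.

\begin{lemma}[reduction lemma; Chekuri and Korula \cite{CK14}]\label{lem:reduction}
Let $e$ be an edge of a network joining two non-terminals. Then at least one of $G-e$ and $G/e$ has the same value of
$\kappa(x,y)$ as $G$ for all pairs of terminals.
\end{lemma}

\subsection{Trees and flows}

The next two results are used only in Lemma~\ref{lem:bounded}.

\begin{theorem}\label{thm:tree}
Every $2q$-edge-connected graph has a spanning tree $F$ with $d_F(v)\le\lceil d(v)/q\rceil+1$ for all vertices $v$.
\end{theorem}

Indeed, there are $q$ edge-disjoint spanning trees by the theorem of Nash-Williams and Tutte (see \cite{Sch03}). Their
average is a point of the spanning tree polytope with degrees at most $d(v)/q$. Singh and Lau \cite{SL15} proved that if
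a point of this polytope obeys given integer degree bounds, then some spanning tree exceeds each bound by at most one.

\begin{theorem}\label{thm:flow}
Every bridgeless graph has an orientation in which at least one sixth of the edges of every cut go in each direction.
\end{theorem}

This follows from Seymour's theorem \cite{Se81} that a bridgeless graph has an orientation carrying a circulation with
values in $\{1,\dots,5\}$.

\section{Two ingredients, and why they suffice}\label{sec:plan}

In this section $k$ is large, $1\le m\le\theta k$, and all graphs considered are subgraphs of a $(k,m)$-sparse graph,
except for the auxiliary network $G^*$.

\subsection{Anchors}

\begin{definition}[anchor]\label{def:anchor}
An \emph{anchor} is a nonempty oriented subgraph $P$ such that, with degrees taken in $P$,
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=3em]
\item every vertex has $d^+(v),d^-(v)\ge2\theta k$;
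\item every vertex has $|d^+(v)-d^-(v)|\le60$ or $d^+(v),d^-(v)\ge2k$;
\item every one-way partition $(A,S,B)$ of $P$ with $|S|\le k$ has $\min\{|A|,|B|\}\le4k$.
\end{enumerate}
\end{definition}

Sparseness turns the crude bound in (A3) into a much better one.

\begin{lemma}[anchors are almost inseparable]\label{lem:anchor}
An anchor $P$ has more than $5k$ vertices. If $(A,S,B)$ is a one-way partition of $P$ with $|S|\le k$, then the smaller
of $A$ and $B$ has at most $m$ vertices, and it is empty unless $|S|\ge\theta k$.
\end{lemma}
\begin{proof}
By (A1), $P$ has at least $2\theta k|V(P)|$ edges, so $|V(P)|>5k$ by \eqref{eq:small}. By symmetry let $|A|\le|B|$. Then
$|A\cup S|\le5k$ by (A3). Every vertex of $A$ has at least $2\theta k$ out-neighbours, all in $A\cup S$. Hence $|A|\le m$,
and if $A\ne\emptyset$ then $|S|\ge2\theta k-m\ge\theta k$.
\end{proof}

The first ingredient is Theorem~\ref{thm:element}. The second is the following theorem, proved in
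Section~\ref{sec:anchors}.

\begin{theorem}[anchors exist]\label{thm:anchors}
There is $k_0$ such that for $k\ge k_0$ and $1\le m\le\theta k$, every $(k,m)$-sparse graph with $n\ge1$ vertices and at
least $kn/2$ edges has a subgraph that can be oriented as an anchor.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:sparse}(i)}

\begin{proof}[Proof, assuming Theorems~\ref{thm:element} and~\ref{thm:anchors}]
Put $k':=k+1000m\le2k$, and let $G$ be $2k'$-connected and $(k,m)$-sparse. Let $P_1,\dots,P_s$ be a maximal family of
vertex-disjoint anchors in $G$. Form a network $G^*$ from $G$ by deleting the edges of the anchors and adding, for each
$i$, a new vertex $t_i$ adjacent to every vertex of $P_i$. The terminals are $t_1,\dots,t_s$.

\emph{$G^*$ is $2k'$-element-connected.} Suppose that fewer than $2k'$ elements separate $t_i$ from $t_j$. Every edge of
$G^*$ has an end in $V(G)$, so we may assume that these elements form a set $W\subseteq V(G)$. Both $P_i$ and $P_j$ have
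more than $5k>|W|$ vertices, and $G-W$ is connected. So $G-W$ has a path from $P_i$ to $P_j$. Replacing each edge $uv$ of
an anchor $P_l$ on this path by $ut_lv$ gives a walk in $G^*-W$ from a neighbour of $t_i$ to a neighbour of $t_j$, a
contradiction.

\emph{The orientation.} Theorem~\ref{thm:element} gives a smooth $k'$-element-connected orientation $D^*$ of $G^*$. Let
$D$ be the orientation of $G$ that agrees with the anchors on their edges and with $D^*$ elsewhere. A vertex of $G$ is
adjacent to at most one terminal, so its edges outside the anchors contribute at most $2$ to $|d^+_D-d^-_D|$. By (A2),
every vertex has $|d^+_D-d^-_D|\le62$ or $d^+_D,d^-_D\ge2k$. All degrees in $G$ are at least $2k'$, so in both cases
\begin{equation}\label{eq:degrees}
d^+_D(v),\ d^-_D(v)\ \ge\ k'-31\ \ge\ k+m.
\end{equation}
Suppose that $D$ has a one-way partition $(A,S,B)$ with $A,B\ne\emptyset$ and $|S|<k$.

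\emph{One side is almost free of anchors.} Let $Y_i$ be the smaller of $A\cap V(P_i)$ and $B\cap V(P_i)$. By
Lemma~\ref{lem:anchor}, $|Y_i|\le m$, and $Y_i=\emptyset$ unless $|S\cap V(P_i)|\ge\theta k$. The anchors are disjoint,
so $Y:=\bigcup_iY_i$ has at most $1000m$ vertices. Put
\[A':=A\setminus Y,\qquad S':=S\cup Y,\qquad B':=B\setminus Y.\]
Then $|S'|<k'$, and no anchor meets both $A'$ and $B'$. Extend $(A',S',B')$ to $V(G^*)$ by putting $t_i$ on the first
side if $P_i$ meets $A'$, and on the last side otherwise. This is a one-way partition of $D^*$. By \eqref{eq:menger} it
cannot have terminals on both sides. Hence $A'$ or $B'$ meets no anchor; by symmetry, assume that $A'$ meets none.

\emph{That side contains a new anchor.} All out-neighbours of a vertex of $A$ lie in $A\cup S$, so \eqref{eq:degrees}
gives $|A|>m$. As $|S'|\le5k$, all but at most $m$ vertices of $A$ have fewer than $\theta k$ neighbours in $S'$, and
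therefore at least $3k/4$ out-neighbours in $A'$. There is at least one such vertex, so $|A'|\ge3k/4\ge3m$. Consequently
\[e(A')\ \ge\ \tfrac34k\,(|A'|-m)\ \ge\ \tfrac12k|A'|.\]
By Theorem~\ref{thm:anchors}, a subgraph of $G[A']$ can be oriented as an anchor. This contradicts the maximality of
$P_1,\dots,P_s$. So $D$ is $k$-connected.
\end{proof}

\section{Eliminating terminals}\label{sec:elim}

Let $(G,T)$ be a network, put $U:=V(G)\setminus T$, and let $r$ assign a nonnegative integer to each terminal. Write
$r(x,y):=\min\{r(x),r(y)\}$. We call $G$ \emph{feasible} if $\kappa_G(x,y)\ge2r(x,y)$ for all distinct terminals $x,y$,
and \emph{minimal} if it is feasible but no $G-e$ is. An orientation $D$ is \emph{good} if $\kappa_D(x,y)\ge r(x,y)$ for
all distinct terminals $x,y$.

\subsection{Minimal networks}

\begin{lemma}[the forest of non-terminals]\label{lem:forest}
If $G$ is minimal, then
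\begin{enumerate}[label=\textup{(\alph*)}]
\item no vertex of $U$ has degree one in $G$;
\item $G[U]$ is a forest, and no terminal has two edges to the same component of $G[U]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The edge at such a vertex would lie on no path between terminals and could be deleted.

(b) No two parallel edges have an end in $U$. Indeed, at most one path of an element-disjoint family visits that end, and
it uses at most one of the two edges, so one of them could be deleted. This proves (b) when $G[U]$ has no edges.

We continue by induction on the number of edges of $G[U]$. Let $e$ be one of them. As $G-e$ is not feasible,
Lemma~\ref{lem:reduction} shows that $G/e$ is feasible. It is also minimal. For if $G/e-g$ were feasible, then $G-g$
would be feasible: in an element-disjoint family only one path visits the contracted vertex, and it can use $e$ if it
needs to. So $G/e$ satisfies (b). Since no edge is parallel to $e$, a cycle of $G[U]$ would give a cycle among the
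non-terminals of $G/e$, possibly of length two. Contraction also preserves the components of $G[U]$ and the edges between
them and the terminals. Hence $G$ satisfies (b).
\end{proof}

\begin{lemma}[smoothness gives fans]\label{lem:fan}
Let $D$ be any smooth orientation of a minimal network, and let $a\in T$. Then $D$ has $d^+(a)$ element-disjoint paths
from $a$ to $T\setminus\{a\}$. Likewise it has $d^-(a)$ element-disjoint paths from $T\setminus\{a\}$ to $a$.
\end{lemma}
\begin{proof}
Take an arc leaving $a$. If its head is a terminal, the arc is itself a path. Otherwise it enters a tree $F$ of $G[U]$.
By Lemma~\ref{lem:forest}(a) every vertex of $F$ has degree at least two in $G$, so by smoothness it has an outgoing arc.
Follow outgoing arcs. As $F$ has no directed cycle, we eventually leave $F$ and arrive at a terminal. This terminal is
not $a$, because the only edge between $a$ and $F$ is directed into $F$. Different arcs leaving $a$ enter different
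trees, so the paths share no element. The second statement is symmetric.
\end{proof}

\subsection{The induction}

Smoothness is not preserved when a deleted edge is put back. We therefore prove a statement with an arbitrary set of
auxiliary edges, which count for degrees but not for connectivity. For edge-connectivity, statements of this form appear
in \cite{KSz06}.

\begin{theorem}\label{thm:req}
Let $G$ be feasible, and let $N$ be a multigraph on $V(G)$ such that $G+N$ is even. Then $G+N$ has an Eulerian
orientation whose restriction to $G$ is good. In particular, $G$ has a smooth good orientation.
\end{theorem}
\begin{proof}
The last sentence follows by taking for $N$ a matching of the vertices of odd degree.

We use induction on $(|T|,|E(G)|)$, ordered lexicographically. If $|T|\le1$, any Eulerian orientation will do, so let
$|T|\ge2$. If $G-e$ is feasible for some edge $e$, apply induction to $G-e$ and $N+e$. So we may assume that $G$ is
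minimal.

We may also assume that $N$ is a matching. For if $uv$ and $vw$ are two edges of $N$, we can replace them by $uw$, or
discard both if $u=w$. An Eulerian orientation of the new multigraph yields one of $G+N$ with the same restriction to $G$.

Choose $a\in T$ with $r(a)$ least, and let $h$ be its degree in $G+N$; this is even. Replace $a$ by a complete graph $Q$
on $h$ new non-terminals, and attach the $h$ edges of $G+N$ at $a$ to distinct vertices of $Q$. Let $G'$ consist of the
edges coming from $G$ together with those of $Q$, and let $N'$ consist of the edges coming from $N$. Each vertex of $Q$
has degree $1+(h-1)=h$, so $G'+N'$ is even.

The network $(G',T\setminus\{a\})$ is feasible. Indeed, a path passing through $a$ uses two edges at $a$, and we join
their new ends by an edge of $Q$. Edge-disjoint paths then use different vertices of $Q$. By induction $G'+N'$ has an
Eulerian orientation whose restriction $D'$ to $G'$ is good. Contracting $Q$ back to $a$ gives an Eulerian orientation of
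$G+N$. Its restriction $D$ to $G$ is smooth, because $N$ is a matching. We claim that $D$ is good.

Element-disjoint paths of $D'$ become element-disjoint walks of $D$, since $a$ is not an element. So
$\kappa_D(x,y)\ge r(x,y)$ for all distinct $x,y\in T\setminus\{a\}$. Now let $y\in T\setminus\{a\}$, and consider a
partition $(A,S,B)$ with $a\in A$, $y\in B$ and $S\subseteq U$. If $A$ contains a terminal $x\ne a$, then the value of
this partition in \eqref{eq:menger} is at least $r(x,y)\ge r(a)$. Otherwise $T\setminus\{a\}\subseteq B$, and by
Lemma~\ref{lem:fan} the value is at least
\[d^+_D(a)\ \ge\ \lfloor d_G(a)/2\rfloor\ \ge\ \lfloor\kappa_G(a,y)/2\rfloor\ \ge\ r(a).\]
Thus $\kappa_D(a,y)\ge r(a)=r(a,y)$, and symmetrically $\kappa_D(y,a)\ge r(a,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:element}]
Apply Theorem~\ref{thm:req} with $r\equiv k$.
\end{proof}

\subsection{Two consequences}

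\begin{corollary}[well-balanced at a root]\label{cor:root}
For every network and every terminal $z$ there is a smooth orientation $D$ such that both $\kappa_D(x,z)$ and
$\kappa_D(z,x)$ are at least $\lfloor\kappa_G(x,z)/2\rfloor$ for all terminals $x\ne z$.
\end{corollary}
\begin{proof}
Put $r(x):=\lfloor\kappa_G(x,z)/2\rfloor$ for $x\ne z$, and $r(z):=|E(G)|$. The network is feasible by the inequality
following \eqref{eq:menger}.
\end{proof}

\begin{corollary}[hypergraphs]\label{cor:hyper}
Suppose that every partition of the vertices of a hypergraph into two nonempty sets is crossed by at least $2k$
hyperedges. Then each hyperedge can be split into tails and heads, whose numbers differ by at most one, so that for every
nonempty proper vertex set $X$ at least $k$ hyperedges have a tail in $X$ and a head outside $X$.
\end{corollary}
\begin{proof}
The incidence graph, with the hyperedges as non-terminals, is $2k$-element-connected. Orient it by
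Theorem~\ref{thm:element}, and let the tails of a hyperedge be its in-neighbours. The $k$ element-disjoint paths from a
vertex in $X$ to a vertex outside $X$ leave $X$ through different hyperedges.
\end{proof}

\section{Finding anchors}\label{sec:anchors}

In this section $H$ is a $(k,m)$-sparse graph, $1\le m\le\theta k$, and $k$ exceeds a sufficiently large absolute
constant. In each of the three cases we pass to a smallest substructure that satisfies a density inequality with a
negative constant term. This is Mader's method for finding highly connected subgraphs \cite{Ma72}. The logarithmic term
in the first case is in the spirit of the expanders of Koml\'os and Szemer\'edi \cite{KS96}.

\subsection{Few vertices}

\begin{lemma}\label{lem:few}
If $H$ has $n_0$ vertices, $1\le n_0\le k^7$, and at least $kn_0/100$ edges, then a subgraph of $H$ can be oriented as an
anchor.
\end{lemma}
\begin{proof}
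Put
\[g(n):=\frac{k}{200}(n-2k)+\sqrt k\,n\log n.\]
By \eqref{eq:small}, $n_0>5k$. Since $7\sqrt k\log k\le k/200$, the graph $H$ has at least $g(n_0)$ edges. Let $P$ be a
subgraph with $n\ge3k$ vertices and at least $g(n)$ edges, with $n$ least. Then $g(n)\ge kn/600$, so $n>5k$ by
\eqref{eq:small}. By minimality every degree in $P$ is at least $g(n)-g(n-1)\ge k/200$.

Call a partition $(A,S,B)$ of $V(P)$ with $1\le|A|\le|B|$ \emph{relevant} if $S=\emptyset$, or if $|S|\le k$ and
$|A|\ge3k$. We claim that every relevant partition satisfies
\begin{equation}\label{eq:expand}
e(A,B)\ \ge\ \tfrac12\sqrt k\,|A|.
\end{equation}
If $|A|<3k$, then $S=\emptyset$, and \eqref{eq:small} gives $e(A,B)\ge(k/200-2\theta k)|A|$, which suffices. Otherwise
put $s:=|S|$, $n_1:=|A|+s$ and $n_2:=|B|+s$. Then $3k\le n_1,n_2<n$ and $n_1+n_2=n+s$. By minimality,
\[e(A,B)\ \ge\ g(n)-g(n_1)-g(n_2)\ \ge\ \frac{k}{200}(2k-s)+\sqrt k\Big(n_1\log\frac n{n_1}-s\log n\Big).\]
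Here $n/n_1\ge(2|A|+s)/(|A|+s)\ge7/4$ and $\sqrt k\,s\log n\le k^2/200$. This proves \eqref{eq:expand}.

\emph{A random partial orientation.} Independently, give each edge of $P$ each of its two directions with probability
$1/8$, and leave it unoriented with probability $3/4$. For a relevant partition consider three bad events: there is no
arc from $A$ to $B$; there is no arc from $B$ to $A$; more than half of the edges between $A$ and $B$ are oriented. Each
has probability at most $\exp(-e(A,B)/8)$, the last one by Hoeffding's inequality. There are at most $n^{2a}\le k^{14a}$
relevant partitions with $|A|=a$. So the probability that some bad event occurs is at most
\[3\sum_{a\ge1}k^{14a}\exp\big(-\sqrt k\,a/16\big)<1.\]
Fix an outcome with no bad event.

\emph{A smooth completion.} Give the unoriented edges arbitrary reference directions. In every cut the unoriented edges
are at least as numerous as the oriented ones. By Hoffman's circulation theorem (see \cite{Sch03}) there is therefore a
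circulation $y$ with $y=1$ on the oriented edges and $-1\le y\le1$ on the others. Regard $x:=(1+y)/2$ as a fractional
orientation, in which edge $e$ has its reference direction to the extent $x_e$. Every vertex then has fractional
out-degree $d(v)/2$. Thus the system
\[0\le x\le1,\qquad x=1\text{ on the oriented edges},\qquad \lfloor d(v)/2\rfloor\le d^+_x(v)\le\lceil d(v)/2\rceil\]
is solvable. The incidence matrix of a digraph is totally unimodular, so the system has an integral solution. This is a
smooth orientation of $P$ that extends the partial one.

It satisfies (A2), and it satisfies (A1) since $k/400-1\ge2\theta k$. If $|S|\le k$ and $|A|,|B|\ge3k$, then there are
arcs in both directions between $A$ and $B$. This gives (A3).
\end{proof}

\subsection{Bounded degrees}

\begin{lemma}\label{lem:bounded}
If $H$ has $n_0\ge1$ vertices, at least $kn_0/4$ edges and maximum degree at most $k^4$, then a subgraph of $H$ can be
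oriented as an anchor.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:few} we may assume that
\begin{equation}\label{eq:thin}
e(X)<k|X|/100\qquad\text{whenever }1\le|X|\le k^7.
\end{equation}
In particular $n_0>k^7$. Let $P$ be a subgraph with $n\ge2k^6$ vertices and at least $\frac k4(n-k^6)$ edges, with $n$
least. It has at least $kn/8$ edges, so $n>k^7$. By minimality its degrees are at least $k/4$.

Consider a cut of $P$ with sides of sizes $n_1$ and $n_2$. If $n_1,n_2\ge2k^6$, then by minimality the number of edges in
the cut is at least
\begin{equation}\label{eq:bigcut}
\tfrac k4(n-k^6)-\tfrac k4(n_1-k^6)-\tfrac k4(n_2-k^6)=\tfrac14k^7.
\end{equation}
If $1\le n_1<2k^6$, then by \eqref{eq:thin} the cut has at least $(k/4-k/50)n_1\ge k/5$ edges. So every cut of $P$ has at
least $k/5$ edges.

\emph{The orientation.} By Theorem~\ref{thm:tree}, $P$ has a spanning tree $F$ with $d_F(v)\le11d_P(v)/k+2$ for all $v$.
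Since $F$ is a spanning tree, there is $J\subseteq E(F)$ such that $P-J$ is even. Give $P-J$ an Eulerian orientation.
Give the edges of $J$ the directions they have in an orientation $P_0$ of $P$ provided by Theorem~\ref{thm:flow}.

Every degree in $P-J$ is at least $(1-11/k)d_P(v)-2$. Hence all in-degrees and out-degrees are at least $k/9$, which gives
(A1). If $d_P(v)\le5k$, then $|d^+(v)-d^-(v)|\le d_F(v)\le57$. If $d_P(v)>5k$, then $v$ has degree at least $4k$ in $P-J$,
so $d^+(v),d^-(v)\ge2k$. This gives (A2).

\emph{Property \textup{(A3)}.} Let $(A,S,B)$ be one-way with $|S|\le k$. All arcs leaving $A$ end in $S$, so there are at
most $k^5$ of them. As the orientation of $P-J$ is Eulerian, at most $2k^5$ edges of $P-J$ join $A$ to its complement.
Suppose that $|A|,|B|\ge2k^6$. By \eqref{eq:bigcut}, at least $k^7/24$ arcs of $P_0$ leave $A$. All but $2k^5$ of them
belong to $J$, and these leave $A$ in our orientation too. This is impossible, since $k^7/24-2k^5>k^5$.

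So, by symmetry, $|A|<2k^6$. The set $A\cup S$ spans all of the at least $k|A|/9$ arcs with tail in $A$. By
\eqref{eq:thin}, $|A|/9\le(|A|+k)/100$, and hence $|A|\le k$.
\end{proof}

\subsection{Vertices of large degree}

When the degrees are unbounded, $k$ vertices can carry an arbitrarily large circulation, and the last argument fails.
Instead we construct a system of weights that yields, for every small set $S$, a circulation avoiding $S$. The equations
are a variant of those for skew-symmetric stresses in Kalai's hyperconnectivity \cite{Ka85}.

\begin{lemma}\label{lem:hubs}
Let $X$ and $Y$ be disjoint nonempty vertex sets of $H$ with $|Y|\ge k^3|X|/20$. If every vertex of $Y$ has at least
$k/10$ neighbours in $X$, then a subgraph of $H$ can be oriented as an anchor.
\end{lemma}
\begin{proof}
For each $a\in Y$ fix disjoint sets $I_a,O_a\subseteq X$ of $\lfloor k/20\rfloor$ neighbours of $a$. Define a
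skew-symmetric matrix $M_a$ on $X$ by
\[M_a(u,v)=1\quad\text{and}\quad M_a(v,u)=-1\qquad(u\in I_a,\ v\in O_a),\]
with all other entries zero. For $F\subseteq Y$ put $X_F:=\bigcup_{a\in F}(I_a\cup O_a)$. By sparseness,
\begin{equation}\label{eq:fewY}
|X_F|\le5k\quad\Longrightarrow\quad|F|\le m.
\end{equation}

Identify the vertices of $X\cup Y$ with distinct real numbers. A \emph{stress} on $F$ is a vector $w\in\mathbb R^F$ such
that
\begin{equation}\label{eq:stress}
\sum_{a\in F}w_a\,q(a)\sum_{v\in X}M_a(u,v)\,p(v)=0
\end{equation}
for all $u\in X$ and all real polynomials $p,q$ of degree at most $4k$. For each $u$ this amounts to $L:=(4k+1)^2$ linear
equations, and they involve only those $w_a$ with $u\in I_a\cup O_a$. Let $\nu(F)$ be the dimension of the space of
stresses. Call $F$ \emph{rich} if
\[|X_F|\ge3k\qquad\text{and}\qquad\nu(F)>2L(|X_F|-2k).\]
The set $Y$ is rich, by \eqref{eq:fewY} and because $\nu(Y)\ge|Y|-L|X|>2L|X|$. Fix a minimal rich set $F$.

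\emph{The orientation.} We have $|F|\ge\nu(F)>2Lk>m$, so $|X_F|>5k$. If all stresses on $F$ vanished at some $a$, then
$F\setminus\{a\}$ would have the same value of $\nu$ and would be rich. A real vector space is not a finite union of
proper subspaces, so some stress $w$ on $F$ has no zero entry. Exchanging $I_a$ with $O_a$ negates $M_a$ and changes no
value of $\nu$. So we may assume that $w_a>0$ for all $a\in F$. Let $P$ be the digraph on $F\cup X_F$ with arcs from
$I_a$ to $a$ and from $a$ to $O_a$, for all $a\in F$.

\emph{Properties \textup{(A1)} and \textup{(A2)}.} These are clear at the vertices of $F$. For $u\in X_F$, equation
\eqref{eq:stress} with $p=1$ says that $w_aq(a)$ has the same sum over the out-neighbours $a$ of $u$ as over its
in-neighbours. Suppose that one of these two sets, say $Z$, has at most $2k$ members. Taking
$q(x)=\prod_{z\in Z}(x-z)^2$ shows that the other set is empty. Taking $q=1$ then shows that $Z$ is empty as well,
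contrary to $u\in X_F$. Hence $d^+(u),d^-(u)>2k$.

\emph{A one-way partition almost splits $F$.} Let $(A,S,B)$ be a one-way partition of $P$ with $|S|\le k$. Put
$p(x)=q(x)=\prod_{z\in S}(x-z)^2$. This polynomial vanishes on $S$ and is positive at all other vertices. Multiply
\eqref{eq:stress} by $p(u)$ and sum over $u\in A\cap X$. The terms with $v\in A$ cancel by skew-symmetry, and those with
$v\in S$ or $a\in S$ vanish. What remains is
\[\sum_{a\in F\setminus S}\ \sum_{u\in A\cap X}\ \sum_{v\in B\cap X}w_a\,p(a)p(u)p(v)\,M_a(u,v)=0.\]
A positive term would be a path $u\to a\to v$ from $A$ to $B$ avoiding $S$, and there is no such path. So there is no
negative term either. That is,
\begin{equation}\label{eq:twoway}
\text{no $a\in F\setminus S$ has both an in-neighbour in $B$ and an out-neighbour in $A$.}
\end{equation}

Let $F_1$ be the set of $a\in F$ with $I_a\subseteq S$ or $O_a\subseteq S$. By sparseness $|F_1|\le m$. Partition $F$ into
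\[F_0:=F_1\cup(F\cap S),\qquad F_A:=(F\cap A)\setminus F_1,\qquad F_B:=(F\cap B)\setminus F_1,\]
and note that $|F_0|\le2k$. If $a\in F_A$, then $O_a\subseteq A\cup S$ and $O_a\not\subseteq S$. So $a$ has an
out-neighbour in $A$, and $I_a\subseteq A\cup S$ by \eqref{eq:twoway}. Hence $X_{F_A}\subseteq A\cup S$, and
symmetrically $X_{F_B}\subseteq B\cup S$.

\emph{Property \textup{(A3)}.} Let $\alpha,\sigma,\beta$ be the numbers of vertices of $X_F$ in $A,S,B$. Suppose that
$\alpha,\beta\ge3k$. We claim that
\[\nu(F_A)\le2L(\alpha+\sigma-2k).\]
If $|X_{F_A}|<3k$, this holds because $\nu(F_A)\le|F_A|\le m$ by \eqref{eq:fewY}. Otherwise it holds because $F_A$ is a
proper subset of $F$, and so is not rich. In the same way $\nu(F_B)\le2L(\beta+\sigma-2k)$.

Consider the stresses on $F$ that vanish on $F_0$ and whose restriction to $F_A$ satisfies the equations
\eqref{eq:stress} at the vertices of $S\cap X_F$. They form a subspace of codimension at most $2k+L\sigma$. For such a
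stress, the restriction to $F_A$ also satisfies the equations at $A\cap X$, which involve no member of $F_B$, and those at
$B\cap X$, which involve no member of $F_A$. So it is a stress on $F_A$. By subtraction, the restriction to $F_B$ is a
stress on $F_B$. Therefore
\begin{align*}
\nu(F)&\le\nu(F_A)+\nu(F_B)+2k+L\sigma\\
&\le2L(|X_F|-2k)+3L\sigma-4Lk+2k\ \le\ 2L(|X_F|-2k),
\end{align*}
which contradicts the richness of $F$.

So, by symmetry, $\alpha<3k$. Then $|X_{F_A}|\le4k$, and $|F_A|\le m$ by \eqref{eq:fewY}. Hence
$|A|\le\alpha+|F_A|+|F_1|\le3k+2m\le4k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:anchors}}

\begin{proof}
Take a subgraph $H$ with $n\ge1$ vertices and at least $kn/2$ edges, with $n$ least, and delete edges until exactly
$\lceil kn/2\rceil$ remain. Then $e(Z)\le k|Z|$ for every $Z\subseteq V(H)$. Let $X$ be the set of vertices of degree
greater than $k^4$, so that $|X|\le2n/k^3$. If $H-X$ has at least $kn/4$ edges, apply Lemma~\ref{lem:bounded} to it.

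Otherwise more than $kn/4$ edges meet $X$. Let $Y$ be the set of vertices outside $X$ with at least $k/10$ neighbours in
$X$. Then
\[k(|X|+|Y|)\ \ge\ e(X,Y)\ \ge\ \frac{kn}4-k|X|-\frac{kn}{10}\ \ge\ \frac{kn}8.\]
Hence $|Y|\ge n/10\ge k^3|X|/20$, and Lemma~\ref{lem:hubs} applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:sparse}(i).

\section{Codegrees and local density}\label{sec:codeg}

\begin{proof}[Proof of Theorem~\ref{thm:codeg}]
Put
\[m:=10^4t,\qquad c:=\frac1{4000\cdot2^m},\qquad k_1:=\max\{k_0,1000m,t/c\},\qquad C:=\max\{2000m,320k_1^2\}.\]
If $k<k_1$, then $G$ is $320k^2$-connected, and it has a $k$-connected orientation by \cite{GJKV25}. Let $k\ge k_1$, so
that $\max\{t,ck\}=ck$. By Theorem~\ref{thm:sparse}(i) it suffices to show that $G$ is $(k,m)$-sparse.

Suppose that $|X|\le5k$ and that $W$ is a set of $m$ vertices, each with at least $\theta k$ neighbours in $X$. There are
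at least $m\theta k=10tk$ adjacent pairs in $W\times X$. The vertices of $X$ with fewer than $t$ neighbours in $W$ account
for at most $5tk$ of them. So at least $5tk/m=k/2000$ vertices have $t$ or more neighbours in $W$. As $W$ has at most $2^m$
subsets, some $t$ vertices of $W$ have at least $2ck$ common neighbours, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}\textup{(ii)}]
We may assume that $\varepsilon\le1$. Put $\eta:=\varepsilon/(4\cdot10^6)$ and $m:=\lfloor\varepsilon k/2000\rfloor$. For
large $k$ we have $1\le m\le\theta k$. If $m+1$ vertices each had $\theta k$ neighbours in a set $X$ of at most $5k$
vertices, then together with $X$ they would form a set of at most $6k$ vertices spanning at least
$(m+1)\theta k/2>\eta k^2$ edges. So $G$ is $(k,m)$-sparse, and part~(i) applies.
\end{proof}

\section{Examples and remarks}\label{sec:remarks}

\begin{example}[the factor $2$ is necessary]\label{ex:sharp}
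Take two disjoint $2k$-connected graphs of large girth, each with $2k-1$ vertices that are far apart, and join these
vertices by a matching. The result is $(2k-1)$-connected and has large girth. In every orientation, one of the two
directions across the matching has at most $k-1$ arcs. So $2k$ cannot be replaced by $2k-1$ in Theorem~\ref{thm:element},
and Theorem~\ref{thm:codeg} is best possible apart from the constant~$C$.
\end{example}

\begin{example}[sparseness is needed for anchors]\label{ex:power}
Let $H$ be the $k$th power of a long path. It has almost $k$ edges per vertex. Given any $2k$ of its vertices, delete the
$k$ vertices of the path that follow the $\lfloor k/2\rfloor$th of them. This disconnects $H$ and leaves at least
$\lfloor k/2\rfloor$ of the given vertices on each side. So no orientation makes a set of $2k$ vertices of $H$ almost
inseparable in the sense of Lemma~\ref{lem:anchor}.
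\end{example}

\begin{remark}[arbitrary $2k$-connected graphs]\label{rem:indep}
Theorem~\ref{thm:element} applies to every $2k$-connected graph $G$ with every choice of terminals. Suppose that the set
$U$ of non-terminals is independent. By smoothness, each vertex of $U$ then has $k$ in-neighbours and $k$ out-neighbours
among the terminals. So the orientation stays strongly connected after deleting arcs and vertices of $U$, fewer than $k$
in total. For instance, $U$ can be either colour class of a bipartite graph.
\end{remark}

\begin{remark}[what remains open]\label{rem:open}
The additive error in Theorem~\ref{thm:sparse} comes from the set $Y$ of vertices that a separator cuts off from their
anchors, and from the imbalance allowed in (A2). The sparseness hypothesis is needed because a terminal must have $2k$
neighbours that are almost inseparable, and Example~\ref{ex:power} shows that average degree close to $2k$ does not
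provide them in general. Removing both restrictions is the conjecture of Jackson and Thomassen.

We also leave open whether every network has an orientation with $\kappa_D(x,y)\ge\lfloor\kappa_G(x,y)/2\rfloor$ for
\emph{all} pairs of terminals, and whether Theorem~\ref{thm:element} holds for infinite networks. When every vertex is a
terminal, these statements are theorems of \cite{NW60} and \cite{AMM26}, respectively.
\end{remark}

\end{document}
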